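\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\floatstyle{boxed}
\newfloat{Protocol}{h}{pro}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\title{Compressing Low-Magic Quantum Interactive Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

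\begin{abstract}
We show that a quantum interactive proof whose verifier is a non-adaptive Clifford circuit with $t$ additional $T$ gates can be compiled, in classical polynomial time, into one that exchanges at most $2t$ qubits in total and has exactly the same maximum acceptance probability. The bound depends neither on the number $k$ of rounds nor on the number of measured qubits. This answers the main open question of Boseley, Ershov, Mangus, Nirkhe and Thornburg, who asked for a bound of $O(kt)$. The same bound holds for games with two competing provers, and in both settings the value can be computed in time exponential only in $t$. The proof places the whole interaction inside one stabilizer code with $t$ logical qubits.
\end{abstract}

\section{Introduction}

The number of non-Clifford gates in a quantum circuit, often called its \emph{magic}, is a basic measure of how far the circuit is from being classical. Clifford circuits can be simulated in polynomial time, and adding $t$ copies of the $T$ gate makes the simulation slower by a factor of only $2^{O(t)}$ \cite{AG04,BG16}. In fact such a circuit, however wide, can be replaced by a computation on $t$ qubits \cite{BSS16}.

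This paper is about circuits that talk to someone. In a quantum interactive proof a verifier, Arthur, exchanges qubits with an unbounded prover, Merlin, and then accepts or rejects. The \emph{value} of the protocol is the largest acceptance probability that Merlin can achieve.

\begin{problem}\label{pr:main}
If Arthur uses few $T$ gates, can the protocol be compiled into one that has the same value and uses little communication?
\end{problem}

Throughout, Arthur is \emph{non-adaptive}: he runs a fixed Clifford$+T$ circuit, measures some of his qubits at the end, and accepts if all outcomes are $0$. Some such restriction is needed for the count of $T$ gates to be meaningful, since a Clifford verifier with unrestricted classical control is as strong as a general one \cite{MHNF15}. Merlin is not restricted at all. He may use any amount of magic, and so the simulation results above do not apply to the interaction.

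For protocols with a single message, Problem~\ref{pr:main} was solved by Arunachalam, Bravyi, Nirkhe and O'Gorman \cite{ABNO22}, who showed that a witness of $t$ qubits suffices. Boseley, Ershov, Mangus, Nirkhe and Thornburg \cite{BEMNT26} obtained bounds of $O(t)$ qubits per witness for several unentangled witnesses, and for three-message protocols in which Arthur's only message is one coin. Except in the case of two unentangled witnesses, their bounds also grow with the number of measured qubits. For general interaction they treated the case $t=0$, showing that Merlin has an optimal Clifford strategy and that such protocols decide only problems in $\mathsf P$. Their main open question \cite[Open question 1]{BEMNT26} is whether $O(kt)$ qubits suffice for every $k$-round protocol. As they point out, one cannot first apply the standard reduction to three messages \cite{KW00}, because it adds magic in proportion to the size of the protocol.

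We show that the answer is yes, and that the factor $k$ is not needed.

\begin{thm}\label{thm:intro1} {\em (Theorem~\ref{thm:main}, rephrased)}
Every verifier with $t$ $T$ gates can be compiled in classical polynomial time into a verifier with the same value that sends and receives at most $2t$ qubits in total. The compiler adds only Clifford gates and ancillas, and it does not increase the number of rounds or of measured qubits.
\end{thm}

The compiler leaves Arthur's circuit untouched. It inserts between Arthur and Merlin a Clifford circuit with memory, which we call a \emph{proxy}, and which does almost all of Merlin's work. The authors of \cite{BEMNT26} anticipated that gadgets with memory would be needed. For compilers of this form the bound $2t$ is optimal up to a factor of two (Proposition~\ref{prop:lower}). It also follows that Merlin can come within $\epsilon$ of the value using $2^{O(t)}\poly(\log(1/\epsilon))$ $T$ gates, whatever the size of the protocol (Corollary~\ref{cor:magic}). A bound on Merlin's magic in terms of Arthur's is requested in \cite[Open question 2]{BEMNT26}.

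The same paper asks whether such compression extends to more general quantum games, and whether the protocols can be decided in a deterministic time bounded in terms of their size and $t$ \cite[Open questions 3 and 5]{BEMNT26}. We answer the first question for zero-sum refereed games \cite{GW07}, where one prover wants Arthur to accept and another wants him to reject. We answer the second for both one prover and two.

\begin{thm}\label{thm:intro2} {\em (Theorems~\ref{thm:games} and~\ref{thm:alg}, rephrased)}
Theorem~\ref{thm:intro1} also holds for a verifier who interacts with two competing provers, with $2t$ bounding the communication with both of them together. With one prover or with two competing provers, the value of a verifier of size $n$ can be computed to within $\epsilon$ in deterministic time $2^{O(t)}\poly(n,\log(1/\epsilon))$.
\end{thm}

In particular, verifiers with $O(\log n)$ $T$ gates decide only problems in $\mathsf P$, even with polynomially many rounds and an exponentially small gap. The exponent cannot be improved to $o(t)$ under the exponential time hypothesis \cite{IPZ01}, since a 3-CNF formula with $m$ clauses can be checked with $O(m)$ $T$ gates (compare \cite{ABNO22}). Our theorems do not cover several cooperating provers, or a verifier who uses a coin to choose between different circuits. The results of \cite{BEMNT26} for those models are therefore not special cases of ours.

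\subsection{Techniques and proof overview of Theorem~\ref{thm:intro1}}\label{sec:overview}

We use the description of strategies by positive operators due to Gutoski and Watrous \cite{GW07} and to Chiribella, D'Ariano and Perinotti \cite{CDP09}. The accepting branch of Arthur's circuit is a vector $\ket\Omega$, with one qubit for each transmission and one register for Arthur's final memory. Merlin is an operator $M$ on the transmitted qubits, and he wins with probability $\bra\Omega M\otimes I\ket\Omega$. By the argument of \cite{BSS16}, the vector $\ket\Omega$ lies in a stabilizer code with $t$ logical qubits.

It is tempting to decode at this point and keep only the logical qubits. But the decoder mixes qubits from different rounds, and so it loses the constraint that Merlin must answer a question before he sees the next one. We therefore read the code in order of time. Let $L_i$ be the space of logical Pauli operators that can be implemented on the first $i$ transmitted qubits. Then
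\[
0=L_0\subseteq L_1\subseteq L_2\subseteq\cdots\subseteq\F_2^{2t},
\]
and the dimension can grow by at most $2t$ over the whole protocol. We spend one qubit of communication for each unit of growth.

The proxy keeps in its memory the first $i$ qubits of a codeword. When Arthur sends a qubit, the proxy stores it. When Arthur expects a qubit, the proxy uses the stabilizers that end at this position to produce both the reply and the next qubit of the codeword. Whenever a new logical operator becomes available, the proxy applies it under the control of one qubit, and only this control qubit travels to or from Merlin. We show that the logical operator induced by any original strategy is dominated by one that Merlin can induce through the control qubits.

Reading a code from left to right, and keeping track of where its generators end, is the idea behind code trellises \cite{OT06}. Lemma~\ref{lem:local}(b) is a form of the cleaning lemma \cite{BT09}, and our control qubits are coherent bits in the sense of \cite{Har04}.

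\subsection{Techniques and proof overview of Theorem~\ref{thm:intro2}}

With two provers we use one code and build a proxy for each. The provers act on disjoint qubits, so their spaces of logical operators are symplectically orthogonal and have total dimension at most $2t$. The new issue is that one prover would like Arthur's checks to fail. If some stabilizer supported on his qubits ends at one of his replies, he can violate it and the value is $0$. Otherwise the domination above is an equality for him. Both provers are then described by explicit convex sets of $2^t\times2^t$ matrices, and the algorithm optimizes over these sets.

\section{Preliminaries}

\subsection{Pauli Operators and Stabilizer Codes}

A \emph{Pauli operator} on $n$ qubits is a tensor product of the matrices $I,X,Y,Z$, multiplied by a fourth root of unity. Up to phase, Pauli operators form the vector space $\F_2^{2n}$. Two of them commute exactly when they are orthogonal under the standard symplectic form $\omega$, and $\perp$ always refers to this form. When a vector is used as an operator, we mean the tensor product with phase $1$. These tensor products are an orthonormal basis of all operators under $(A,B)\mapsto\tau(A^\dagger B)$, where $\tau$ is the trace normalized by $\tau(I)=1$.

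A \emph{Clifford circuit} consists of the gates $H$, $S$ and CNOT. Up to phase, these circuits implement exactly the unitaries that conjugate Pauli operators to Pauli operators. One can pass between a circuit and its action on Pauli operators in polynomial time \cite{AG04}. A Pauli operator controlled by one qubit is Clifford. We write $T=\mathrm{diag}(1,e^{\mathrm i\pi/4})$, $\ket T=T\ket+$ and $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$.

\begin{defn}
An \emph{encoder} with $t$ logical qubits is an isometry $E\ket\psi=U(\ket\psi\otimes\ket{0^{n-t}})$, where $U$ is an $n$-qubit Clifford unitary. Its \emph{stabilizer} $\cS$ is the group generated by $UZ_jU^\dagger$ for $j>t$. Its \emph{normalizer} $\cN$ is the group of Pauli operators that commute with all of $\cS$.
\end{defn}

The next fact is immediate after conjugating by $U$.

\begin{fact}\label{fact:code}
If $Q\in\cN$, then $QE=E\overline Q$ for a Pauli operator $\overline Q$ on $t$ qubits. The map $Q\mapsto\overline Q$ preserves products, phases and adjoints, and it sends $\cS$ to $I$. If $Q$ is a Pauli operator outside $\cN$, then $E^\dagger QE=0$.
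\end{fact}

\subsection{Verifiers and Proxies}

\begin{defn}
A \emph{verifier} $V$ is a fixed sequence of $|V|$ instructions. Each instruction prepares a qubit in the state $\ket0$, applies one of the gates $H$, $S$, CNOT and $T$, sends a qubit to Merlin, or receives a qubit from Merlin. The last two kinds are the \emph{outgoing} and \emph{incoming transmissions}, and their total number is the \emph{communication} of $V$. At the end Arthur measures a designated set of output qubits, of any size, and accepts if all outcomes are $0$. The \emph{value} $\val(V)$ is the maximum acceptance probability over all strategies of Merlin.
\end{defn}

A classical input is hardwired into $V$. Merlin starts unentangled with Arthur. By purification, we may assume that at each transmission he applies an isometry, which absorbs or emits one qubit. The protocols of \cite{BEMNT26}, in which a register of fixed width goes back and forth, are a special case. A verifier with $k$ rounds and communication at most $2t$ can be padded to that format with a register of $2t$ qubits.

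\begin{defn}
A \emph{proxy} $G$ for $V$ is a Clifford circuit with ancillas in the state $\ket0$ that takes Merlin's place in every transmission of $V$, and that may itself exchange qubits with Merlin. We write $V\circ G$ for the verifier that runs both $V$ and $G$ and measures the output qubits of $V$. Its communication is the number of qubits exchanged between $G$ and Merlin.
\end{defn}

A strategy against $V\circ G$, combined with $G$, is a strategy against $V$. Hence $\val(V\circ G)\le\val(V)$ for every proxy.

\subsection{Strategies as Operators}

Number the transmissions of $V$ by $1,\dots,N$ in order of time, and let $F$ be the register that Arthur holds at the end. For $x\in\{0,1\}^N$, run $V$ as follows. Supply $\ket{x_i}$ if transmission $i$ is incoming, apply $\bra{x_i}$ if it is outgoing, and finally apply $\ket0\bra0$ to each output qubit. Call the resulting vector $\ket{\Omega_x}$.

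\begin{defn}
The \emph{accepting vector} of $V$ is $\ket\Omega=\sum_x\ket x\otimes\ket{\Omega_x}$. It need not have norm $1$.
\end{defn}

\begin{defn}
A \emph{comb} is a sequence $M_0,\dots,M_N$, where $M_i$ is a positive semidefinite operator on $i$ qubits, $M_0=1$, and
\[
M_i=M_{i-1}\otimes I\quad\text{if $i$ is outgoing},\qquad \Tr_iM_i=M_{i-1}\quad\text{if $i$ is incoming}.
\]
\end{defn}

The following is the characterization of \cite{GW07,CDP09}. We include the proof because we will use its notation.

\begin{fact}\label{fact:comb}
Every strategy of Merlin determines a comb such that Arthur accepts with probability $\bra\Omega M_N\otimes I_F\ket\Omega$. Every comb is determined by a strategy whose isometries act on at most $N+1$ qubits.
\end{fact}

\begin{proof}
For $x\in\{0,1\}^i$, run Merlin through the first $i$ transmissions, giving him $\ket{x_j}$ when $j$ is outgoing and applying $\bra{x_j}$ to his qubit when $j$ is incoming. Let $K_i\ket x$ be the resulting vector in his memory, and put $M_i=K_i^\dagger K_i$. Summing over the basis states of the transmitted qubits, the accepting branch of the interaction is
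\[
\sum_xK_N\ket x\otimes\ket{\Omega_x}=(K_N\otimes I)\ket\Omega .
\]
This gives the acceptance probability. Let $J_i$ be Merlin's $i$th isometry. If $i$ is outgoing, then $K_i=J_i(K_{i-1}\otimes I)$. If $i$ is incoming, then for all $\ket v$,
\begin{equation}\label{eq:iso}
J_iK_{i-1}\ket v=\sum_{b\in\{0,1\}}K_i(\ket v\otimes\ket b)\otimes\ket b .
\end{equation}
Taking inner products gives the two comb conditions.

Conversely, given a comb, let $K_i=\sqrt{M_i}$. At an outgoing transmission Merlin just stores the qubit. At an incoming one, the condition $\Tr_iM_i=M_{i-1}$ says that \eqref{eq:iso} defines an isometry on the range of $K_{i-1}$. We extend it to an isometry from $i-1$ qubits to $i+1$ qubits.
\end{proof}

\section{Compressing the interaction using a Clifford proxy}\label{sec:main}

\begin{thm}\label{thm:main}
Given a verifier $V$ with $t$ $T$ gates, one can compute in deterministic time $\poly(|V|)$ a proxy $G$ such that
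\[
\val(V\circ G)=\val(V)
\]
and $V\circ G$ has communication at most $2t$. Each transmission of $V$ is replaced by zero, one or two transmissions in the same direction.
\end{thm}

\paragraph{Proof overview.} We follow the plan of Section~\ref{sec:overview}. We first find the code and choose the operators that the proxy will apply. Protocols~\ref{pro:out} and~\ref{pro:in} define the proxy. The analysis compares both $V$ and $V\circ G$ with a convex set $\cY$ of operators on the logical qubits. Lemma~\ref{lem:upper} shows that no strategy against $V$ does better than the best element of $\cY$. Lemma~\ref{lem:lower} shows that every element of $\cY$ can be played through the proxy.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}:} We begin with the code. The argument is the one used for Pauli-based computation in \cite{BSS16}.

\begin{lem}\label{lem:code}
After adding to $F$ some qubits in the state $\ket0$, we have
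\[
\ket\Omega=2^{a/2}E\ket\varphi
\]
up to a global phase. Here $a$ is an integer, $E$ is an encoder with $t$ logical qubits, and $\ket\varphi$ is obtained from $\ket T^{\otimes t}$ by applying a list of projectors of the form $(I+P)/2$, where $P$ is a Hermitian Pauli operator. The integer, the encoder and the list can be computed in time $\poly(|V|)$.
\end{lem}

\begin{proof}
To produce $\ket\Omega$, replace an outgoing transmission $i$ by setting the qubit aside as qubit $i$. Replace an incoming transmission $i$ by preparing $\sqrt2\ket\Phi$, giving one half to Arthur and setting the other aside as qubit $i$. Replace each $T$ gate by a CNOT from its qubit to a fresh copy of $\ket T$, followed by $\sqrt2\ket0\bra0$ on that copy. This applies $T$ and leaves the copy in the state $\ket0$.

All the projections can be postponed to the end. Just before them, the vector has the form $2^{a/2}U(\ket\varphi\otimes\ket{0\cdots0})$, with $U$ Clifford and $\ket\varphi=\ket T^{\otimes t}$. We check that each projection preserves this form. Conjugated by $U$, the projection is $(I+P)/2$ for a Hermitian Pauli operator $P$. Suppose that $P$ anticommutes with $Z_j$ for some $j>t$. Then
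\[
\frac{I+P}2\,(\ket\varphi\otimes\ket{0\cdots0})=\frac1{\sqrt2}\cdot\frac{Z_j+P}{\sqrt2}\,(\ket\varphi\otimes\ket{0\cdots0}).
\]
The operator $(Z_j+P)/\sqrt2$ is a Clifford unitary, so we absorb it into $U$ and decrease $a$ by one. Otherwise $P$ acts on the qubits $j>t$ by $I$ or $Z$ only. Then the projection acts as a projector of the stated form on $\ket\varphi$, and we add that projector to the list.
\end{proof}

Let $\cS$ and $\cN$ be the stabilizer and normalizer of $E$. The physical qubits are $1,\dots,N$, followed by those of $F$. We write $[i]=\{1,\dots,i\}$. Define subspaces $L_i\subseteq\F_2^{2t}$ and $D_i\subseteq\F_2^2$ by
\begin{align*}
L_i&=\{\overline Q: Q\in\cN\text{ is supported on }[i]\},\\
D_i&=\{\text{the $i$th tensor factor of }s: s\in\cS\text{ is supported on }[i]\}.
\end{align*}
Put $\ell_i=\dim L_i$, $d_i=\ell_i-\ell_{i-1}$, $e_i=\dim D_i$ and $\ell=\ell_N$. Note that $\ell_0=0$ and $\ell\le2t$. By Gaussian elimination we choose the following operators.
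\begin{itemize}
\item Hermitian operators $Q_1,\dots,Q_\ell\in\cN$, with logical images $P_j=\overline{Q_j}$. For every $i$, the operators $Q_1,\dots,Q_{\ell_i}$ are supported on $[i]$, and $P_1,\dots,P_{\ell_i}$ form a basis of $L_i$.
\item For every $i$, elements $s_{i,1},\dots,s_{i,e_i}$ of $\cS$ that are supported on $[i]$ and whose $i$th factors form a basis of $D_i$.
\end{itemize}
We say that an index $j$ \emph{belongs to} transmission $i$ if $\ell_{i-1}<j\le\ell_i$, and we then call $j$ incoming or outgoing according to the direction of $i$. For a bit string $c$ indexed by an interval of indices, $Q^c$ denotes the product of the operators $Q_j^{c_j}$, with larger indices to the left. We define $P^c$ in the same way. For $u\in\{0,1\}^{e_i}$ we put $s_i^u=\prod_hs_{i,h}^{u_h}$, and we put $\Pi_i=2^{-e_i}\sum_us_i^u$. Thus $\Pi_iE=E$.

\begin{lem}\label{lem:local}
For every $i\in[N]$ the following hold.
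\begin{itemize}
\item[(a)] Let $c\in\{0,1\}^{d_i}$ be indexed by the indices that belong to $i$, and let $u\in\{0,1\}^{e_i}$. The $i$th factor $p(c,u)\in\F_2^2$ of $Q^cs_i^u$ is an injective linear function of $(c,u)$. In particular $d_i\le2$.
\item[(b)] For every $p\in D_i^\perp$ there is an operator $R_p\in\cN$ that is trivial on $[i-1]$ and has $i$th factor $p$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Linearity is clear. If $p(c,u)=0$, then $Q^cs_i^u$ is supported on $[i-1]$, so its logical image $P^c$ lies in $L_{i-1}$. This forces $c=0$. Then $u=0$ by the choice of the $s_{i,h}$.

(b) Consider the linear functional on $\cS$ that maps $s$ to the symplectic product of $p$ with the $i$th factor of $s$. It vanishes on the elements supported on $[i]$. Hence it depends only on the restriction $s_{>i}$ of $s$ to the qubits outside $[i]$, and it equals $\omega(r,s_{>i})$ for some Pauli operator $r$ on those qubits. The operator $R_p=I\otimes p\otimes r$ commutes with $\cS$.
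\end{proof}

We can now define the proxy. After transmission $i$ it holds $i$ \emph{memory qubits}, on which operators supported on $[i]$ can act. It handles transmission $i$ by Protocol~\ref{pro:out} or Protocol~\ref{pro:in}.

\begin{Protocol}[H]
\begin{enumerate}
\item Receive Arthur's qubit and store it as memory qubit $i$.
\item Prepare a register $c$ in the state $\ket+^{\otimes d_i}$, with one qubit for each index that belongs to $i$.
\item Controlled on $c$, apply $Q^c$ to the memory.
\item Send the qubits of $c$ to Merlin, in order.
\end{enumerate}
\caption{The proxy at an outgoing transmission $i$}\label{pro:out}
\end{Protocol}

\begin{Protocol}[H]
\begin{enumerate}
\item Receive from Merlin, in order, a register $c$ with one qubit for each index that belongs to $i$.
\item Prepare a register $u$ in the state $\ket+^{\otimes e_i}$, and a pair of qubits in the state $\ket\Phi$. The first qubit of the pair becomes memory qubit $i$.
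\item Controlled on $c$ and $u$, apply $Q^cs_i^u$ to the memory.
\item On the branch $(c,u)$, the pair is now in the Bell state $(p(c,u)\otimes I)\ket\Phi$. Use the pair to reset $c$ and $u$ to zero, coherently.
\item Send the second qubit of the pair to Arthur.
\end{enumerate}
\caption{The proxy at an incoming transmission $i$}\label{pro:in}
\end{Protocol}

Step 4 of Protocol~\ref{pro:in} is carried out as follows. A two-qubit Clifford unitary maps each Bell state $(p\otimes I)\ket\Phi$ to the basis state $\ket p$, up to phase. By Lemma~\ref{lem:local}(a), $(c,u)$ is a linear function of $p(c,u)$, so CNOT gates from the pair erase $c$ and $u$. We then undo the two-qubit unitary. The reset qubits are never used again, and we omit them from the notation.

Thus $G$ is a Clifford circuit that can be computed in polynomial time. It exchanges $\sum_id_i=\ell\le2t$ qubits with Merlin. It remains to show that it preserves the value. Put
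\[
g_i=\prod_{\substack{h\le i\\ h\text{ incoming}}}2^{e_h-1},\qquad g=g_N,\qquad \cR=\bigcup_{i\text{ incoming}}(L_i\setminus L_{i-1}),
\]
where $h$ and $i$ range over transmissions, and define a set of operators on $t$ qubits by
\[
\cY=\Big\{y=I+\sum_{P\in\cR}\lambda_PP\ :\ \lambda\in\mathbb R^{\cR},\ y\succeq0\Big\}.
\]
This set is convex. It is compact because $|\lambda_P|=|\tau(Py)|\le\tau(y)=1$.

\medskip
\textbf{Analysis of an arbitrary strategy:} We first look at the operator that a comb induces on the logical qubits.

\begin{lem}\label{lem:upper}
For every comb, the operator $z=E^\dagger(M_N\otimes I)E$ is a linear combination of Pauli operators in $L_N$, and $z\preceq gy$ for some $y\in\cY$. If $e_i=0$ for every incoming transmission $i$, then $z=gy$ for some $y\in\cY$.
\end{lem}

\begin{proof}
Let $z_i=E^\dagger(M_i\otimes I)E\succeq0$, so that $z_0=I$ and $z_N=z$. Expanding $M_i$ in Pauli operators and using Fact~\ref{fact:code}, we see that $z_i$ is a linear combination of elements of $L_i$. If $i$ is outgoing, then $z_i=z_{i-1}$.

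Suppose that $i$ is incoming. Averaging over the four Pauli operators on qubit $i$ gives
\[
M_{i-1}\otimes I=(\Tr_iM_i)\otimes I=\frac12\sum_{p\in\F_2^2}pM_ip\ \succeq\ \frac12\sum_{p\in D_i^\perp}pM_ip,
\]
with equality if $e_i=0$. For $p\in D_i^\perp$, the operator $R_p$ of Lemma~\ref{lem:local}(b) satisfies $pM_ip\otimes I=R_p^\dagger(M_i\otimes I)R_p$. Since $R_pE=E\overline{R_p}$, we obtain
\begin{equation}\label{eq:twirl}
z_{i-1}\succeq\frac12\sum_{p\in D_i^\perp}\overline{R_p}^{\,\dagger}z_i\overline{R_p}.
\end{equation}
Let $\Delta_{i-1}$ be the linear map that deletes all Pauli coefficients outside $L_{i-1}$. It is the average of the conjugations by elements of $L_{i-1}^\perp$, so it preserves positivity. It also fixes $z_{i-1}$. Since $R_p$ is trivial on $[i-1]$, the operator $\overline{R_p}$ commutes with $L_{i-1}$, and conjugating by it does not change the coefficients in $L_{i-1}$. The sum in \eqref{eq:twirl} has $2^{2-e_i}$ terms, so applying $\Delta_{i-1}$ gives $z_{i-1}\succeq2^{1-e_i}\Delta_{i-1}(z_i)$. Equivalently,
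\begin{equation}\label{eq:step}
\frac{z_{i-1}}{g_{i-1}}\succeq\frac{\Delta_{i-1}(z_i)}{g_i},
\end{equation}
again with equality if $e_i=0$.

Now put $y_0=I$, put $y_i=y_{i-1}$ when $i$ is outgoing, and put
\[
y_i=y_{i-1}+\frac{z_i-\Delta_{i-1}(z_i)}{g_i}
\]
when $i$ is incoming. By \eqref{eq:step} and induction, $y_i\succeq z_i/g_i\succeq0$ for all $i$. The first of these inequalities is an equality if $e_h=0$ for every incoming $h$. The increment at an incoming transmission $i$ is a real combination of elements of $L_i\setminus L_{i-1}$. Hence $y=y_N$ lies in $\cY$.
\end{proof}

\textbf{Analysis of the proxy:} Fix a basis state $c\in\{0,1\}^\ell$ of the qubits exchanged between the proxy and Merlin, and let $c(i)$ be the part of $c$ that belongs to transmission $i$. As in the proof of Fact~\ref{fact:comb}, let $G_i^c\ket x$ be the vector in the proxy's memory after $i$ transmissions, when the qubits exchanged with Arthur are fixed to $x\in\{0,1\}^i$ and those exchanged with Merlin are fixed according to $c$. Protocol~\ref{pro:out} gives
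\[
G_i^c=2^{-d_i/2}\,Q^{c(i)}(G_{i-1}^c\otimes I).
\]
Protocol~\ref{pro:in} maps a memory vector $\ket v$ and Merlin's message $\ket{c(i)}$ to
\[
2^{-e_i/2}\sum_uQ^{c(i)}s_i^u(\ket v\otimes\ket\Phi)=2^{(e_i-1)/2}\sum_{b\in\{0,1\}}Q^{c(i)}\Pi_i(\ket v\otimes\ket b)\otimes\ket b,
\]
where the last qubit goes to Arthur. So in this case
\begin{equation}\label{eq:in}
G_i^c=2^{(e_i-1)/2}\,Q^{c(i)}\Pi_i(G_{i-1}^c\otimes I).
\end{equation}
The operators $Q_j$ preserve the range of $E$, and each $\Pi_i$ is the identity on this range. By induction on $i$ the projectors drop out, and
\begin{equation}\label{eq:proxy}
(G_N^c\otimes I)E=\sqrt g\;2^{-\ell_{\rm out}/2}\,Q^cE,
\end{equation}
where $\ell_{\rm out}$ is the number of outgoing indices. The next lemma includes an extra operator $B$, which we will need in Section~\ref{sec:games}.

\begin{lem}\label{lem:lower}
For every $y\in\cY$ there is a strategy against $V\circ G$ with the following property. If $M_0,\dots,M_N$ is the comb of this strategy combined with $G$, then for every operator $B$ on $F$,
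\[
E^\dagger(M_N\otimes B)E=g\,E^\dagger(I\otimes B)E\;y .
\]
\end{lem}

\begin{proof}
For $0\le j\le\ell$, let $r_j$ be the number of incoming indices in $[j]$. Define an operator $W_j$ on $j$ qubits by
\[
\bra cW_j\ket{c'}=2^{-r_j}\,\tau\big(P^c\,y\,(P^{c'})^\dagger\big),\qquad c,c'\in\{0,1\}^j.
\]
We claim that $W_0,\dots,W_\ell$ is a comb for the transmissions of $V\circ G$. Each $W_j$ is a positive multiple of the Gram matrix of the operators $\sqrt y\,(P^c)^\dagger$, so it is positive semidefinite. Also $W_0=\tau(y)=1$.

Split $W_j$ into four blocks according to $c_j$ and $c_j'$. By cyclicity of the trace, both diagonal blocks equal $2^{r_{j-1}-r_j}W_{j-1}$. If $j$ is incoming, this gives $\Tr_jW_j=W_{j-1}$. Suppose instead that $j$ belongs to an outgoing transmission $i$. When $c_j\ne c'_j$, the operator $(P^{c'})^\dagger P^c$ lies in $L_i\setminus L_{i-1}$ up to phase. This set is disjoint from $\cR\cup\{0\}$, so the corresponding coefficient of $y$ is zero. The off-diagonal blocks therefore vanish, and $W_j=W_{j-1}\otimes I$. This proves the claim.

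By Fact~\ref{fact:comb}, Merlin has a strategy whose final memory vectors $\ket{m_c}$ satisfy $\langle m_c|m_{c'}\rangle=\bra cW_\ell\ket{c'}$. For this strategy combined with the proxy, $K_N=\sum_c\ket{m_c}\otimes G_N^c$. The operators $Q_j$ act trivially on $F$, so they commute with $I\otimes B$. Using \eqref{eq:proxy} and $r_\ell+\ell_{\rm out}=\ell$, we get
\begin{align*}
E^\dagger(M_N\otimes B)E
&=g\,2^{-\ell_{\rm out}}\sum_{c,c'}\bra cW_\ell\ket{c'}\;E^\dagger(I\otimes B)(Q^c)^\dagger Q^{c'}E\\
&=g\,E^\dagger(I\otimes B)E\cdot2^{-\ell}\sum_{c,c'}\tau\big((P^{c'})^\dagger P^cy\big)\,(P^c)^\dagger P^{c'}.
\end{align*}
With $P=(P^c)^\dagger P^{c'}$, the summand is $\tau(P^\dagger y)P$, which does not depend on the phase of $P$. Each element of $L_N$ occurs for exactly $2^\ell$ pairs $(c,c')$. The last factor is thus the Pauli expansion of $y$.
\end{proof}

\textbf{Analysis of the value:} By Fact~\ref{fact:comb} and Lemma~\ref{lem:code}, a comb is accepted with probability $2^a\bra\varphi E^\dagger(M_N\otimes I)E\ket\varphi$. Lemma~\ref{lem:upper}, and Lemma~\ref{lem:lower} with $B=I$, give
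\begin{equation}\label{eq:value}
\val(V)\ \le\ 2^ag\max_{y\in\cY}\bra\varphi y\ket\varphi\ \le\ \val(V\circ G)\ \le\ \val(V).
\end{equation}
Hence equality holds throughout, and Theorem~\ref{thm:main} is proved. \qed

\medskip
The construction also bounds the magic that Merlin needs.

\begin{cor}\label{cor:magic}
Let $V$ have $t$ $T$ gates and let $0<\epsilon<1/2$. Merlin has a Clifford$+T$ strategy with at most $2^{O(t)}\poly(\log(1/\epsilon))$ $T$ gates that is accepted with probability at least $\val(V)-\epsilon$.
\end{cor}

\begin{proof}
Merlin runs $G$ himself, together with an optimal strategy against $V\circ G$. By Fact~\ref{fact:comb}, the latter can be taken to consist of at most $2t$ isometries on at most $2t+1$ qubits. Extend each isometry to a unitary acting on fresh ancillas. A unitary on $q$ qubits can be approximated up to phase, to within $\eta$ in operator norm, by $2^{O(q)}\poly(\log(1/\eta))$ Clifford$+T$ gates \cite[Section 4.5]{NC00}. Taking $\eta=\epsilon/(4t+1)$ changes the final state by at most $\epsilon/2$ and the acceptance probability by at most $\epsilon$.
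\end{proof}

Finally, no proxy can do much better than ours in general.

\begin{prop}\label{prop:lower}
For every $t$ there is a verifier $V$ with $t$ $T$ gates such that every proxy $G$ with $\val(V\circ G)=\val(V)$ exchanges at least $t$ qubits with Merlin.
\end{prop}

\begin{proof}
Arthur first receives $t$ qubits. He then applies $HT^\dagger=HS^3T$ to each, and measures all of them. The value is $1$, and it is attained only if he receives $\ket T^{\otimes t}$.

Run $V\circ G$ until Arthur has received all $t$ qubits. We maintain a group of commuting Pauli operators, on the qubits held by Arthur and the proxy, that fixes the global state. Let $n$ be the number of these qubits and $r$ the rank of the group. Preparing $\ket0$ increases both by one, and a Clifford gate changes neither. Receiving a qubit from Merlin increases $n$ by one. When a qubit is sent to Merlin we keep the subgroup that is trivial on it, so $n$ drops by one and $r$ by at most two. Hence $n-r$ never exceeds the number of qubits exchanged with Merlin.

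If the acceptance probability is $1$, then Arthur's qubits are in the state $\ket T^{\otimes t}$, unentangled with everything else. Every nontrivial Pauli operator has expectation of modulus less than $1$ in this state. So the group is trivial on Arthur's qubits, and $r\le n-t$.
\end{proof}

\section{Two competing provers need no more communication than one}\label{sec:games}

In a \emph{refereed game}, each transmission of $V$ is exchanged with one of two provers, Yes and No. The provers have separate memories and share no entanglement. The value $\val(V)$ is the maximum over strategies of Yes of the minimum over strategies of No of the acceptance probability.

\begin{thm}\label{thm:games}
Given a refereed game $V$ with $t$ $T$ gates, one can compute in deterministic time $\poly(|V|)$ a proxy for each prover such that the resulting game has the same value as $V$ and has total communication at most $2t$.
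\end{thm}

\begin{proof}
Define $\ket\Omega$ as before and apply Lemma~\ref{lem:code}. Each prover has a comb on his own transmissions. If $M$ and $M'$ are the last operators of the two combs, the calculation in Fact~\ref{fact:comb} shows that the acceptance probability is
\[
\bra\Omega M\otimes M'\otimes I\ket\Omega=2^a\bra\varphi E^\dagger(M\otimes M'\otimes I)E\ket\varphi .
\]
The construction of the proxy and Lemmas~\ref{lem:local}--\ref{lem:lower} use only the encoder and an ordered list of its physical qubits, each marked incoming or outgoing. We apply them to the transmissions of Yes, regarding those of No as part of $F$. This gives a proxy, a space $L=L_N$, a number $g$ and a set $\cY$. Exchanging the roles gives a proxy for No, together with $L'$, $g'$ and $\cY'$.

The elements of $L$ and of $L'$ have representatives with disjoint supports, so $L'\subseteq L^\perp$. The total communication is therefore $\dim L+\dim L'\le2t$. For the value there are two cases.

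\begin{enumerate}
\item \emph{Some incoming transmission $i$ of No has $e_i>0$.} In his proxy, replace $s_{i,1}$ by $-s_{i,1}$. Protocol~\ref{pro:in} is still a Clifford circuit, and \eqref{eq:in} holds with a projector $\Pi_i$ that now annihilates the range of $E$. Hence $(G_N^c\otimes I)E=0$ for all $c$. When No uses this proxy, Arthur rejects with certainty whatever the provers do. Both games have value $0$.

\item \emph{Every incoming transmission of No has $e_i=0$.} The elements of $\cY$ commute with those of $\cY'$, so
\begin{equation}\label{eq:game}
f(y,y')=2^agg'\bra\varphi yy'\ket\varphi
\end{equation}
is real. It is affine in each argument, and both sets are convex and compact. By the minimax theorem, $f$ has a saddle point $(y_*,y'_*)$, with $y$ maximizing and $y'$ minimizing. Let $v=f(y_*,y_*')$.

Let Yes play $y_*$ through his proxy, as in Lemma~\ref{lem:lower}, and let No play any strategy of the original game. By the equality case of Lemma~\ref{lem:upper}, $E^\dagger(I\otimes M'\otimes I)E=g'y'$ for some $y'\in\cY'$. Lemma~\ref{lem:lower} with $B=M'\otimes I$ shows that the acceptance probability is $f(y_*,y')\ge v$.

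Now let No play $y'_*$ through his proxy, and let Yes play any strategy of the original game. By Lemma~\ref{lem:upper}, $z=E^\dagger(M\otimes I\otimes I)E$ satisfies $z\preceq gy$ for some $y\in\cY$. The operators $gy-z$ and $y_*'$ are positive semidefinite. They commute, being combinations of elements of $L$ and of $L'$ respectively, so their product is positive semidefinite. By Lemma~\ref{lem:lower}, the acceptance probability is
\[
2^ag'\bra\varphi zy_*'\ket\varphi\le f(y,y_*')\le v .
\]
Each prover can thus guarantee $v$ through his proxy against every opponent, including an opponent who uses a proxy. Both games have value $v$. \qedhere
\end{enumerate}
\end{proof}

\section{The value is computable in time exponential only in the magic}

\begin{thm}\label{thm:alg}
Let $V$ be a verifier or a refereed game with $t$ $T$ gates, and let $0<\epsilon<1/2$. Then $\val(V)$ can be computed to within $\epsilon$ in deterministic time $2^{O(t)}\poly(|V|,\log(1/\epsilon))$.
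\end{thm}

\begin{proof}
We use the following consequence of the ellipsoid method \cite[Section 4.3]{GLS88}. Let $K\subseteq\mathbb R^m$ be a compact convex set that contains the ball of radius $1/R$ about the origin and is contained in the ball of radius $R$. Suppose that we have a membership oracle for $K$ at rational points, and an oracle that evaluates an $R$-Lipschitz convex function on $\mathbb R^m$ to any requested precision. Then the minimum of the function on $K$ can be found to within $\epsilon$, deterministically, with $\poly(m,\log R,\log(1/\epsilon))$ steps and oracle calls.

Describe $\cY$ by the coefficient vector $\lambda\in\mathbb R^{\cR}$, which has fewer than $4^t$ coordinates. We saw that $|\lambda_P|\le1$, so $\cY$ lies in the ball of radius $2^t$. If $\|\lambda\|_2\le2^{-t}$, then $\sum_P|\lambda_P|\le1$ and so $y\succeq0$. Thus $\cY$ contains the ball of radius $2^{-t}$. Testing membership means testing whether a $2^t\times2^t$ matrix with rational real and imaginary parts is positive semidefinite, which Gaussian elimination does in polynomial time.

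By Lemma~\ref{lem:code}, the entries of $\ket\varphi$ can be computed exactly, in the field $\mathbb Q(e^{\mathrm i\pi/4})$, in time $2^{O(t)}\poly(|V|)$. By \eqref{eq:value}, the value of a verifier is the maximum over $\cY$ of an affine function of $\lambda$. Since $I\in\cY$ we have $2^ag\|\varphi\|^2\le1$, so the coefficients of this function are at most $1$ in absolute value. The ellipsoid method applies with $m,R\le2^{O(t)}$.

For a refereed game, we first check whether the first case in the proof of Theorem~\ref{thm:games} holds, and output $0$ if it does. Otherwise the value is $\max_y\min_{y'}f(y,y')$, with $f$ as in \eqref{eq:game}. The coefficients of $f$ are at most $f(I,I)\le1$ in absolute value. The inner minimum is therefore a concave $2^{O(t)}$-Lipschitz function of $\lambda$ on all of $\mathbb R^{\cR}$. One application of the ellipsoid method evaluates it to any requested precision, and a second application maximizes it.
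\end{proof}

\end{document}
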